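# Near-Optimal Impurity Configurations and an $x\ln(1/x)$ Law for Bulk Magnetism in a Two-dimensional Heisenberg Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the staggered magnetization of a square-lattice Heisenberg antiferromagnet can be raised by arranging high-spin impurities of small concentration $x$. Within linear spin-wave theory, we prove that the largest possible increase is of order $x\ln(1/x)$. Parallel chains, each confined to one sublattice, attain this order. Their exact leading coefficient reaches more than 94% of an upper bound valid for every configuration. Random configurations and strongly stealthy hyperuniform ones, including triangular-lattice-like arrangements, gain only $O(x)$. Chains therefore outperform them by a factor that diverges in the dilute limit. The proofs rest on a representation of the magnetization by closed random walks that collect the Berry phases of the impurities.

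## I. INTRODUCTION

The response of a two-dimensional Néel state to a single defect has been studied in detail [1–3]. An impurity leaves an uncompensated spin, whose Berry phase couples to the order parameter [4]. The resulting change of the local moments decays as $r^{-3}$ at large distances [3]. Random vacancies at finite concentration have been treated by a $T$-matrix method [5]. Extended defects act over a longer range: Metlitski and Sachdev showed that a free edge depletes the staggered moment by an amount inversely proportional to the distance [6].

Hyperuniformity offers a way to control spatial correlations among defects [7]. Stealthy hyperuniform (SHU) patterns, whose structure factor vanishes in a disk around the origin [8], have recently been applied to correlated magnets [9,10]. Asakura, Yamamoto, and Koga [10] placed ten $S=2$ impurities in a $16\times16$ supercell of an $S=1/2$ antiferromagnet. Their spin-wave calculation gave mean staggered magnetizations of $0.3759$, $0.3735$, and $0.3729$ for triangular-lattice-like SHU, square-lattice-like SHU, and random configurations. They traced the differences to cooperation between impurities on the same sublattice, and found $0.39$ for single-sublattice clusters. That work, at one concentration and one cell size, leaves open how large the enhancement can be and which geometry achieves it.

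Here we answer these questions in the dilute limit, for the same model and approximation. Let $\sigma>1$ be the ratio of impurity spin to host spin, and let $M_0$ be the staggered magnetization of the pure host. Let $M^*(x)$ be the supremum over periodic configurations of concentration $x$ with equal numbers of impurities on the two sublattices. We prove that, as $x\to0$,

$$
\big[\varphi^{-5/2}-o(1)\big]\frac{\sigma-1}{\pi}\;\le\;\frac{M^*(x)-M_0}{x\ln(1/x)}\;\le\;\frac{\sigma-1}{\pi^2}+o(1),\tag{1}
$$

where $\varphi=(1+\sqrt5)/2$. The ratio of the two constants is $\pi\varphi^{-5/2}\simeq0.943$. We also prove that stealthiness limits the enhancement.

Section II defines the model and introduces the closed-walk representation. Section III derives the upper bound and then treats random, SHU, and chain configurations. Section IV concludes, and two appendices contain the error estimates.

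## II. MODEL AND METHODS

We consider $H=J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j$ with $J>0$ on the infinite square lattice. The spin is $S_1$ on an impurity set $I$ and $S_0<S_1$ elsewhere. The set $I$ is periodic with a supercell of $N=L^2$ sites, $L$ even, and has concentration $0<x\le1/2$. We put $\sigma=S_1/S_0$, $s_i=S_i/S_0$, and $\epsilon_i=+1$ $(-1)$ on sublattice $A$ ($B$).

The symbol $\tau$ denotes the trace per site of a periodic operator, and functions on the lattice act by multiplication. The constants $C$, $c$, and those in $O(\cdot)$ are independent of $L$, $x$, and the configuration. They depend only on $S_0$ and $S_1$ and, for chains, on the motif defined below.

The Holstein–Primakoff transformation, followed by $a_i\to\epsilon_ia_i$, gives to quadratic order

$$
\frac{H}{4JS_0}=\text{const}+\sum_id_i\,a_i^\dagger a_i-\sum_{\langle ij\rangle}W_{ij}\,(a_ia_j+\text{h.c.}),\tag{2}
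$$

with $d_i=\frac14\sum_{j\sim i}s_j$ and $W_{ij}=\frac14\sqrt{s_is_j}$ on bonds. As in Ref. [10], the staggered magnetization $M$ is the site average of $S_i-\langle a_i^\dagger a_i\rangle$.

In the basis $(a_A,a_B^\dagger)$, Eq. (2) has the matrix $d-W$, which is positive definite at every nonzero Bloch vector. Hence there is a Bogoliubov matrix $U$ with $U^\dagger\epsilon U=\epsilon$ such that $U^\dagger(d-W)U=\mathcal E$ is positive and diagonal [11]. Then $(d-W+i\omega\epsilon)^{-1}=U(\mathcal E+i\omega\epsilon)^{-1}U^\dagger$. The diagonal of $UU^\dagger/2$ gives $\langle a_i^\dagger a_i\rangle+\frac12$, so

$$
M=S_0+x(S_1-S_0)+\frac12-\frac1\pi\int_0^\infty d\omega\,\mathrm{Re}\,\tau\,(d-W+i\omega\epsilon)^{-1}.\tag{3}
$$

### A. Spatial configurations of the impurities

For a periodic function $q$, let $\hat q(\mathbf k)=N^{-1}\sum_{j\in\text{cell}}q_je^{-i\mathbf k\cdot\mathbf r_j}$. Here $\mathbf k$ runs over the reciprocal vectors of the supercell in $(-\pi,\pi]^2$. The structure factor is

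$$
\mathcal S(\mathbf k)=N|\hat 1_I(\mathbf k)|^2/x .\tag{4}
$$

We call a configuration *balanced* if the two sublattices contain equally many impurities. Three families will be compared.

- A *random* configuration is drawn uniformly from the balanced configurations of the supercell at given $x$.
- An *SHU* configuration with cutoff $K\le\pi$ has $\mathcal S(\mathbf k)=0$ for $0<|\mathbf k|\le K$.
- A *chain* configuration is built from a fixed motif. The motif is a set of $A$ sites in a horizontal strip of finite width, periodic along the strip, with $\nu>0$ impurities per unit length. Copies are stacked periodically and translated so that they lie alternately on $A$ and $B$. The spacings lie between $p$ and $2p$, with mean $\bar p=\nu/x$.

Chain configurations are balanced. Every positive rational $\nu$ occurs, and for a given motif every sufficiently small rational $x$ occurs.

### B. Closed-walk representation

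Define

$$
(\mathcal Lf)_i=\tfrac14\sum_{j\sim i}s_is_j(f_i-f_j),\qquad \rho_i=s_id_i .
$$

For the pure host, $\mathcal L$ becomes $\mathcal L_0$, with eigenvalues $e_{\mathbf k}=1-\frac12(\cos k_1+\cos k_2)$. In general $\mathcal L\ge\mathcal L_0$ and $1\le\rho\le\sigma^2$.

Let $X_t$ be the continuous-time walk generated by $-\rho^{-1}\mathcal L$, and put $h_T(i,j)=\mathrm{Prob}_i(X_T=j)/\rho_j$. The Nash inequality $\|f\|_2^4\le C\,(f,\mathcal L_0f)\|f\|_1^2$ on $\mathbb Z^2$ carries over to $\mathcal L$ and the weight $\rho$. By the standard implication from Nash inequalities to heat-kernel bounds [12],

$$
h_T(i,j)\le C/(1+T).\tag{5}
$$

We call a real periodic function $q$ a *charge* if $|q|\le C$ and $\tau|q|\le Cx$. Define its accumulated phase and the sum over closed walks by

$$
a_q=\int_0^T\frac{q(X_t)}{\rho(X_t)}\,dt,\qquad
\langle\Phi\rangle_T=\frac1N\sum_{i\in\text{cell}}\mathbb E_i\big[\Phi\,\mathbf 1(X_T=i)\big].\tag{6}
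$$

For $\mu>0$, put

$$
R_q=(\mathcal L+\tfrac12\mu^2\rho+i\mu q)^{-1},\qquad R=R_{q=0},\qquad R^0=(\mathcal L_0+\tfrac12\mu^2)^{-1}.
$$

The Feynman–Kac formula $\langle e^{-i\mu a_q}\rangle_T=\tau\, e^{-T\rho^{-1}(\mathcal L+i\mu q)}$ gives

$$
\Gamma_q(\mu)\equiv\mathrm{Re}\,\tau[\rho(R-R_q)]=\int_0^\infty dT\,e^{-\mu^2T/2}\langle1-\cos\mu a_q\rangle_T.\tag{7}
$$

The integral over $\mu$ is Gaussian:

$$
\mathcal G[q]\equiv\frac1\pi\int_0^\infty\Gamma_q\,d\mu=\int_0^\infty\frac{dT}{\sqrt{2\pi T}}\Big\langle1-e^{-a_q^2/2T}\Big\rangle_T .\tag{8}
$$

Appendix A proves that, uniformly over all configurations,

$$
M=M_0+\mathcal G[q]+O(x),\qquad q=(\sigma-1)\,\epsilon\,1_I .\tag{9}
$$

Thus every enhancement beyond order $x$ comes from the uncompensated spins. We need four properties of this representation, which hold for any charge.

**Elementary bounds.** Feynman–Kac also gives

$$
|R_q(i,j)|\le R(i,j)=\int_0^\infty e^{-\mu^2T/2}h_T(i,j)\,dT .
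$$

Moreover, $(R\rho R)(i,i)=\int_0^\infty Te^{-\mu^2T/2}h_T(i,i)\,dT$. With Eq. (5), for $\mu\le1$,

$$
|R_q(i,i)|\le C\ln(2/\mu),\qquad\|R_q\delta_i\|\le C/\mu ,\tag{10}
$$

where $\delta_i$ is the unit vector at site $i$. By cyclicity of $\tau$, $\langle a_{|q|}\rangle_T$ is $T$ times the site average of $|q_i|h_T(i,i)$. Hence

$$
\langle1\rangle_T\le C/T,\qquad\langle|a_q|\rangle_T\le Cx\min(1,T).\tag{11}
$$

Inserting $1-\cos z\le\min(2,|z|)$ into Eq. (7) gives

$$
\Gamma_q\le Cx\min(\mu^{-1},\mu^{-3}),\qquad\int_0^x\Gamma_q\,d\mu\le Cx.\tag{12}
$$

For the second bound we split the $T$ integral at $1/(\mu x)$, which yields $\Gamma_q\le C[1+\ln(x/\mu)]$ for $\mu\le x$.

**Variance.** We adapt the variance estimate for reversible chains of Ref. [13]. Write $a_q=a'+a''$ for the two halves of the walk. Cyclicity gives $\langle a'^2\rangle_T=\langle a''^2\rangle_T$. The Markov property at time $T/2$ and Eq. (5) then give

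$$
\langle a_q^2\rangle_T\le \frac{C}{TN}\sum_{i\in\text{cell}}\rho_i\,\mathbb E_i[a'^2].
$$

The walk projected onto the $L\times L$ torus is reversible with weight $\rho$. With operators acting on that torus, the last sum equals

$$
2\int_0^{T/2}\!dt\,\big(\tfrac T2-t\big)\big(q,e^{-t\rho^{-1}\mathcal L}\rho^{-1}q\big)\le eT\,\big(q,(\mathcal L+\rho/T)^{-1}q\big).
$$

Since $\mathcal L\ge\mathcal L_0$ and $\rho\ge1$,

$$
\langle a_q^2\rangle_T\le \frac CN\big(q,(\mathcal L_0+T^{-1})^{-1}q\big)=C\sum_{\mathbf k}\frac{|\hat q(\mathbf k)|^2}{e_{\mathbf k}+1/T}.\tag{13}
$$

**Local rearrangement of charge.** Let $w_i=\sum_{j\sim i}Y_{ij}$, where $Y$ is periodic, antisymmetric, bounded, and nonzero on at most $CxN$ bonds per cell. Summation by parts gives $(w,f)^2\le CxN\,(f,\mathcal L_0f)$. Equation (13) then gives $\langle a_w^2\rangle_T\le Cx$, and so $\Gamma_w\le Cx$.

By Eq. (7), $\Gamma_q^{1/2}$ is an $L^2$ norm of $\sin(\mu a_q/2)$. Since $|\sin(\alpha+\beta)|\le|\sin\alpha|+|\sin\beta|$, we have $|\Gamma_{q+w}^{1/2}-\Gamma_q^{1/2}|\le\Gamma_w^{1/2}$. With Eq. (12),

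$$
|\Gamma_{q+w}-\Gamma_q|\le Cx\mu^{-1/2}\quad(\mu\le1),\qquad\mathcal G[q+w]=\mathcal G[q]+O(x).\tag{14}
$$

**Sublattice inequality.** The integrand of Eq. (8) increases with $|a_q|$, and $|a_q|\le a_{|q|}$. For a given walk, therefore,

$$
0\le\mathcal G[q]\le\mathcal G[\,|q|\,].\tag{15}
$$

Mixing the two sublattices can only cancel phases. This is a precise form of the mechanism proposed in Ref. [10].

## III. CONFIGURATION DEPENDENCE OF THE STAGGERED MAGNETIZATION

### A. Upper bound for all configurations

**Result 1.** *Every periodic configuration satisfies*

$$
-Cx\le M-M_0\le\frac{\sigma-1}{\pi^2}\,x\ln\frac1x+Cx.\tag{16}
$$

The left inequality follows from Eqs. (9) and (15). For the right one, it suffices to bound $\mathcal G[|q|]$. With $Z=|q|^{1/2}R|q|^{1/2}\ge0$, the resolvent identity reads

$$
R-R_{|q|}=R|q|^{1/2}\,\frac{i\mu}{1+i\mu Z}\,|q|^{1/2}R .
$$

The Hermitian part of the middle factor is $\mu^2Z/(1+\mu^2Z^2)\le\mu/2$. Since $dR/d\mu=-\mu R\rho R$,

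$$
\Gamma_{|q|}\le\frac\mu2\,\tau(|q|R\rho R)=-\frac12\frac{d}{d\mu}\tau(|q|R).
$$

We integrate from $\mu=x$ to infinity and use $R\le R^0$, which is Rayleigh's monotonicity law [14]. We also use

$$
R^0(i,i)=\int\frac{d^2k}{(2\pi)^2}\frac1{e_{\mathbf k}+\mu^2/2}=\frac2\pi\ln\frac1\mu+O(1)\qquad(\mu\le1).
$$

This gives

$$
\int_x^\infty\Gamma_{|q|}\,d\mu\le\frac{\sigma-1}{\pi}\,x\ln\frac1x+Cx .
$$

The range $\mu<x$ contributes $O(x)$ by Eq. (12). Dividing by $\pi$ proves Eq. (16).

### B. Random and stealthy hyperuniform configurations

**Result 2.** *(a) With $\mathbf Q=(\pi,\pi)$, every balanced configuration satisfies*

$$
M-M_0\le Cx\Big[1+\frac1N\sum_{\mathbf k\ne0}\frac{\mathcal S(\mathbf k+\mathbf Q)}{|\mathbf k|}\Big].\tag{17}
$$

*For random configurations, the mean of $|M-M_0|$ is at most $Cx$.*

*(b) If every $\ell\times\ell$ square of sites contains at most $m$ impurities, then*

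$$
M-M_0\le Cx\Big[1+\ln\frac{m^2}{x\ell^2}\Big].\tag{18}
$$

*(c) Every SHU configuration with cutoff $K$ satisfies*

$$
M-M_0\le Cx\Big[1+\ln\max\Big(1,\frac{x}{K^2}\Big)\Big].\tag{19}
$$

For (a), insert $1-e^{-z}\le z$ and Eq. (13) into Eq. (8). Balance gives $\hat q(0)=0$, and

$$
\int_0^\infty \frac{T^{-3/2}\,dT}{e_{\mathbf k}+1/T}=\frac{\pi}{\sqrt{e_{\mathbf k}}} .
$$

Together with $|\hat q(\mathbf k)|^2=(\sigma-1)^2x\,\mathcal S(\mathbf k+\mathbf Q)/N$, this proves Eq. (17). Sampling each sublattice without replacement gives $\mathbb E\,\mathcal S(\mathbf k)\le1$ for $\mathbf k\ne0,\mathbf Q$, while $\mathcal S(0)=xN$. The mean of the bracket is therefore bounded.

For (b), we may assume $m\le\ell^2$. Put $x'=m/\ell^2$, so that $x\le x'\le1$. For $b>0$, let $\chi$ be the indicator of a square of side $n=\lceil1/b\rceil$. Then $|\sum_j\chi_je^{i\mathbf k\cdot\mathbf r_j}|\ge cn^2$ for $|\mathbf k|\le b$.

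The convolution $\chi*1_I$ has mean $xn^2$ and maximum at most $C(m+x'n^2)$. Parseval's identity therefore gives

$$
\sum_{|\mathbf k|\le b}|\hat1_I(\mathbf k)|^2\le Cx\,(mb^2+x').
$$

Summing Eq. (13) over dyadic shells, starting from $b=T^{-1/2}$, we obtain for $T\ge1$

$$
\langle a_{|q|}^2\rangle_T\le Cx\,[\,m(1+\ln T)+x'T\,].\tag{20}
$$

We now bound $\mathcal G[|q|]$ using $1-e^{-z^2}\le\min(1,|z|,z^2)$ in Eq. (8). The following ranges cover all $T$; empty ones are omitted.

| Range of $T$ | Estimate used | Contribution |
|---|---|---|
| $T<m^2$ | first moment, Eq. (11) | $Cx(1+\ln m)$ |
| $m^2<T<x'^{-2}$ | second moment, Eq. (20) | $Cx(1+\ln m)$ |
| $x'^{-2}<T<x^{-2}$ | first moment, Eq. (11) | $Cx\ln(x'/x)$ |
| $T>x^{-2}$ | total weight, Eq. (11) | $Cx$ |

Their sum gives Eq. (18).

For (c), we use the anticoncentration argument of Ghosh and Lebowitz [15] on the lattice. Let

$$
\psi(\mathbf r)\propto\prod_{\alpha=1,2}\frac{\sin^2(Kr_\alpha/4)}{r_\alpha^2},
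$$

normalized to unit sum. Its Fourier transform is supported in $[-K/2,K/2]^2$, so stealthiness implies $\psi*1_I=x$ at every site. Also $\psi\ge0$, and $\psi\ge cK^2$ when both $|r_\alpha|\le1/K$. A square of side $\ell=\lceil1/K\rceil$ thus holds at most $Cx/K^2$ impurities. Equation (18) now gives Eq. (19).

The SHU patterns of Ref. [10] have $K\approx6\sqrt x$. By Eq. (19), any family with $K\ge c\sqrt x$ has a bounded gain per impurity, whatever sublattices its impurities occupy. Exact stealthiness is not needed for this conclusion. Equation (18) with $m=1$ covers every pattern with minimum spacing at least $c/\sqrt x$, including triangular and square arrangements.

### C. Chain configurations

**Result 3.** *For a chain configuration with a fixed motif of line density $\nu$,*

$$
M-M_0=\frac{\sigma-1}{\pi}\,f(u)\,x\ln\frac1x+O(x),\tag{21}
$$

*where*

$$
f(u)=\frac1u\Big(1-\frac1{\sqrt{1+u^2}}\Big),\qquad u=\sqrt2\,(\sigma-1)\nu .\tag{22}
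$$

The charge of a chain per unit length is $\pm\lambda$, with $\lambda=(\sigma-1)\nu=u/\sqrt2$. At momentum $k$ along the chains, the pure-lattice Green function between rows a distance $y$ apart is

$$
R^0_k(y)=g\,e^{-\kappa|y|},\qquad g=\frac2{\sinh\kappa},\qquad\cosh\kappa=2-\cos k+\mu^2 .\tag{23}
$$

Put $g_2=\sum_yR^0_k(y)^2=g^2\coth\kappa$. Appendix B shows that, for $2/p\le\mu\le1$, the chains act as independent uniform lines:

$$
\Gamma_q=\frac1{\bar p}\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\mathrm{Re}\frac{g_2}{g+(i\mu\lambda)^{-1}}+O\Big(\frac{x}{\sqrt\mu}+\frac x\mu e^{-\mu p/2}\Big).\tag{24}
$$

The integrand equals

$$
\frac{2\cosh\kappa}{\sinh^2\kappa}\,\frac{2\mu^2u^2}{\sinh^2\kappa+2\mu^2u^2}
=\Big[\frac2{k^2+2\mu^2}-\frac2{k^2+2\mu^2(1+u^2)}\Big]\big[1+O(k^2+\mu^2)\big].
$$

Its integral over $dk/2\pi$ is $uf(u)/(\sqrt2\mu)+O(\mu)$. Since $1/\bar p=\sqrt2(\sigma-1)x/u$, the main term of Eq. (24) is $(\sigma-1)f(u)\,x/\mu$.

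Integration over $2/p\le\mu\le1$ produces the logarithm, because $\ln p=\ln(1/x)+O(1)$. The error terms integrate to $O(x)$. The remaining frequencies contribute $O(x)$ by Eq. (12). Equations (8) and (9) then give Eq. (21).

To optimize, put $z=\sqrt{1+u^2}$, so that $f^2=(z-1)/[z^2(z+1)]$. The maximum occurs at $z^2=z+1$, which gives

$$
u=\sqrt\varphi,\qquad f=\varphi^{-5/2}\simeq0.3003 .
$$

Rational values of $\nu$ approach this point arbitrarily closely. Results 1 and 3 therefore prove Eq. (1).

For the spins of Ref. [10], $\sigma=4$. A single row with impurity spacings $2,4,4,2,4,4,\dots$ has $\nu=3/10$ and $u\simeq1.273$, very close to the optimum. It gives

$$
M-M_0\simeq0.2867\,x\ln(1/x)+O(x),
$$

while no configuration can have a leading coefficient above $3/\pi^2\simeq0.3040$.

The logarithm arises because every octave of wavelength between the lattice constant and the chain spacing contributes equally. As a check, let $u\to\infty$. The coefficient of $\ln p$ in the gain per unit chain length then tends to $1/(\sqrt2\pi)$. This is equal and opposite to the effect of two free edges, each with the profile $-1/(2\sqrt2\pi y)$ that Ref. [6] gives at leading order in $1/S$. Such a sign reversal is expected between pinned and free boundaries.

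Two further consequences follow. First, an equally spaced chain array is itself stealthy with $K$ of order $x$, so the logarithm in Eq. (19) cannot be removed. Second, no short-range pair sum, such as the Gaussian descriptor of Ref. [10], can determine the magnetization in the dilute limit. Per impurity, such a sum converges as the chains move apart, whereas the gain diverges. Equation (17) points instead to the structure factor near $\mathbf Q$ with weight $1/|\mathbf k|$, which corresponds to a $1/r$ kernel.

## IV. CONCLUSIONS

Within linear spin-wave theory, the largest increase of the staggered magnetization obtainable from dilute high-spin impurities is of order $x\ln(1/x)$, for every spin ratio $\sigma>1$. Single-sublattice chains with line density near $\sqrt{\varphi/2}/(\sigma-1)$ achieve more than 94% of the best possible leading term. Random and strongly stealthy configurations gain only $O(x)$. The advantage of triangular-lattice-like SHU patterns found in Ref. [10] is thus at most a bounded gain per impurity, while that of chains grows without bound.

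The results have three limitations. They concern the spin-wave Hamiltonian and do not include magnon interactions. We have not evaluated the $O(x)$ terms, so we make no numerical claim at $x=10/256$ and do not rank the bounded-gain families among themselves. Finally, whether chains are exactly optimal, which would close the gap in Eq. (1), remains open.

## APPENDIX A: DETAILED DERIVATION OF THE CLOSED-WALK FORMULA

We derive Eq. (9) from Eq. (3). Let

$$
P=d^{-1/2}Wd^{-1/2}=1-\rho^{-1/2}\mathcal L\rho^{-1/2}.
$$

This operator has nonnegative entries and norm one, and it anticommutes with $\epsilon$.

**High frequencies.** Since $1\le d\le\sigma$, the Neumann series in $P$ gives $\|(d-W+i\omega\epsilon)^{-1}\|\le C/\omega$ for $\omega\ge1$. The matrix $d-W$ differs from its pure-host value in $O(xN)$ bounded entries per cell. By the resolvent identity, the integrand of Eq. (3) differs from that of the host by $O(x/\omega^2)$. Frequencies $\omega\ge\sqrt5/2$ therefore contribute $O(x)$ to $M-M_0$.

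**Removal of the staggered background.** For the remaining frequencies, put

$$
\Omega=\sqrt{1+\omega^2}=1+\tfrac12\mu^2,\qquad0<\mu\le1,\qquad\frac{d\omega}{\Omega}=\frac{d\mu}{\sqrt{1+\mu^2/4}} .
$$

Let $V=\exp(\frac i2\epsilon\arctan\omega)$ and $v=1-1/d\ge0$, so that $\tau v\le Cx$. Since $VPV=P$, we have the exact identity

$$
d-W+i\omega\epsilon=d^{1/2}V(\Lambda-P)Vd^{1/2},\qquad\Lambda=\Omega-\frac{(i\omega\epsilon+\omega^2)\,v}{\Omega}.
$$

With $G=(\Lambda-P)^{-1}$, it follows that

$$
\tau(d-W+i\omega\epsilon)^{-1}=\Omega^{-1}\,\tau\big[(1-v)(1-i\omega\epsilon)G\big].\tag{A1}
$$

We have $|\Lambda_j|=(1+\omega^2/d_j^2)^{1/2}\ge1+c\mu^2$. The Neumann series thus bounds $G$ entrywise by $(1+c\mu^2-P)^{-1}$. Hence the symmetric matrix $G$ obeys the bounds in Eq. (10), and $\tau(vG)$ and $\tau(v\epsilon G)$ are $O(x\ln(2/\mu))$.

Next, $\Lambda G=1+PG$, $G\Lambda=1+GP$, $[\Lambda,\epsilon]=0$, and $\tau\epsilon=0$. Cyclicity gives

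$$
\tau(\epsilon\Lambda G)=\tau(\epsilon PG)=\tau(\epsilon GP)=-\tau(\epsilon PG),
$$

so this trace vanishes. Consequently,

$$
\tau(\epsilon G)=\tau[\epsilon(1-\Lambda/\Omega)G]=O(x\ln(2/\mu)).
$$

Equation (A1) therefore equals $\Omega^{-1}\tau G+O(x\ln(2/\mu))$.

Now replace $\Lambda$ by $\Lambda'=1+\frac12\mu^2-i\mu\epsilon v$. Since $|\Lambda-\Lambda'|\le C\mu^2v$, the resolvent identity and Eq. (10) show that $\tau G$ changes by at most $C\mu^2x\mu^{-2}=Cx$. Moreover,

$$
\tau(\Lambda'-P)^{-1}=\tau(\rho R_{q'}),\qquad q'=-\epsilon s(d-1).
$$

For the pure host, all these steps are exact and give $\tau R^0$. The errors are integrable in $\mu$, so

$$
M-M_0=\frac1\pi\int_0^1\frac{d\mu}{\sqrt{1+\mu^2/4}}\Big[\tau R^0-\tau(\rho R)+\Gamma_{q'}\Big]+O(x).\tag{A2}
$$

**Change of stiffness.** Put

$$
D=\mathcal L-\mathcal L_0+\tfrac12\mu^2(\rho-1)\ge0 .
$$

From $R\le R^0$ we obtain $\tau(\rho R)\le\tau(\rho)\,\tau R^0\le(1+Cx)\,\tau R^0$. In the other direction,

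$$
\tau(\rho R)\ge\tau R\ge\tau R^0-\tau(R^0DR^0).
$$

The operator $D$ is supported on a fraction $O(x)$ of the bonds and sites, and $R^0$ has the symmetries of the lattice. Hence

$$
\tau(R^0DR^0)\le Cx\,\tau[(\mathcal L_0+\mu^2)(R^0)^2]\le Cx\,\tau R^0 .
$$

The two bounds give

$$
\tau(\rho R)=\tau R^0+O(x\ln(2/\mu)).\tag{A3}
$$

The first two terms in Eq. (A2) thus contribute $O(x)$. By Eq. (12), we may also drop the square root and extend the integral to infinity. This gives $M-M_0=\mathcal G[q']+O(x)$.

Finally,

$$
q'_i=\epsilon_i(s_i-1)-\sum_{j\sim i}Y_{ij},\qquad Y_{ij}=\tfrac14\epsilon_i(s_is_j-1).
$$

The flow $Y$ is antisymmetric and vanishes on bonds that do not touch an impurity. Equation (14) replaces $q'$ by $q=\epsilon(s-1)$, which proves Eq. (9).

## APPENDIX B: DETAILED CALCULATION FOR THE CHAINS

We prove Eq. (24) for large $p$ and $2/p\le\mu\le1$. In this range $\kappa\ge\mu$, and $\kappa^2$ is comparable to $k^2+\mu^2$.

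**Smoothing the charge.** Let $\bar q$ equal $\pm\lambda$ on the lowest row of each strip and zero elsewhere, with the sign of that chain. The difference $q-\bar q$ sums to zero over each period of each strip. It is therefore the divergence of a bounded flow inside the strips. By Eq. (14),

$$
\Gamma_q=\Gamma_{\bar q}+O(x\mu^{-1/2}).
$$

**Restoring the host couplings.** Let $\bar R=(\mathcal L_0+\frac12\mu^2+i\mu\bar q)^{-1}$. With $D$ as in Appendix A,

$$
\bar R-R_{\bar q}=\bar RD^{1/2}\big(1-D^{1/2}R_{\bar q}D^{1/2}\big)D^{1/2}\bar R .
$$

The Hermitian part of $R_{\bar q}^{-1}$ is at least $D$, so $\|D^{1/2}R_{\bar q}D^{1/2}\|\le1$. Since $\bar R$ is complex symmetric and $D$ is real, the Cauchy–Schwarz inequality gives

$$
|\tau(\bar R-R_{\bar q})|\le2\,\tau(\bar RD\bar R^\dagger).
$$

Widen each strip by one row on each side. Then $D$ is at most $C$ times the sum of two operators: the Laplacian of the bonds in the widened strips, and $\mu^2$ times the indicator of those strips. Both are translation invariant along the rows, as is $\bar R$. With $\nabla_y=\delta_{y+1}-\delta_y$,

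$$
\tau(\bar RD\bar R^\dagger)\le Cx\int_{-\pi}^\pi dk\,\sup_y\Big[\kappa^2\|\bar R_k\delta_y\|^2+\|\bar R_k\nabla_y\|^2\Big].
$$

The Neumann series bounds $\bar R_k$ entrywise by $R^0_k$, so $\|\bar R_k\delta_y\|\le C\kappa^{-3/2}$. Equation (23) also gives $|(R^0_k\nabla_y)(y')|\le Ce^{-\kappa|y-y'|}$. The sum of this bound over the charged rows is at most $C$, because $\kappa p\ge2$. From $\bar R=R^0-i\mu\bar R\bar qR^0$ we then find

$$
\|\bar R_k\nabla_y\|\le C\kappa^{-1/2}+C\mu\kappa^{-3/2}\le C\kappa^{-1/2}.
$$

Hence $\tau(\bar RD\bar R^\dagger)\le Cx\int dk/\kappa\le Cx\ln(2/\mu)$. Equation (10) bounds $\tau[(\rho-1)R_{\bar q}]$ by the same quantity. With Eq. (A3), we obtain

$$
\Gamma_{\bar q}=\mathrm{Re}\,\tau(R^0-\bar R)+O(x\ln(2/\mu)).\tag{B1}
$$

**Decoupling the lines.** Let $E$ embed the charged rows among all rows, and let $\eta$ be the diagonal matrix of their signs. Then

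$$
R^0_k-\bar R_k=R^0_kE\,\mathcal T\,E^\dagger R^0_k,\qquad\mathcal T=\big[(i\mu\lambda\eta)^{-1}+E^\dagger R^0_kE\big]^{-1}.
$$

The kernel of $(R^0_k)^2$ is $g^2e^{-\kappa|y|}(\coth\kappa+|y|)$, which is at most $2g_2e^{-\kappa|y|/2}$. Summing geometric series over the lines gives

$$
\|E^\dagger R^0_kE-g\|\le3g\,e^{-\kappa p}\le g/2,\qquad\|E^\dagger(R^0_k)^2E-g_2\|\le Cg_2\,e^{-\kappa p/2}.
$$

In particular, $\|\mathcal T\|\le2/g$. The trace of $R^0_k-\bar R_k$ per line is therefore the average over $\eta=\pm1$ of

$$
\frac{g_2}{g+(i\mu\lambda\eta)^{-1}},
$$

up to an error $C(g_2/g)e^{-\kappa p/2}\le C\kappa^{-2}e^{-\mu p/2}$. The real part of this expression does not depend on $\eta$. The error integrates over $k$ to $O(\mu^{-1}e^{-\mu p/2})$. Multiplying by the density $1/\bar p$ of lines and using Eq. (B1) proves Eq. (24).
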